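\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hal\'asz's Theorem with no error term, and its converses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11N56}
\keywords{Multiplicative functions, Hal\'asz's theorem, Lipschitz estimates}

\begin{abstract}
Granville, Harper and Soundararajan bounded the mean value of a multiplicative function with $|\Lambda_f|\le\kappa\Lambda$ by an integral of $\max_t|F(s)/s|$, plus an error term $(\log\log x)^\kappa/\log x$. We show that the error term can be deleted, even if $\Lambda_f/\Lambda$ is bounded only in mean square. If only an $r$-th moment is bounded, with $1<r<2$, the same inequality holds with $F(s)/s^{2-2/r}$ in place of $F(s)/s$. We prove two converses. The first determines exactly which convex moment conditions permit a given power of $s$. The second shows that every function in the mean square class can be perturbed, with almost no change in its Dirichlet series, so that the bound is attained. As an application we obtain the Lipschitz estimate for mean values in its sharp form, with no logarithmic losses.
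\end{abstract}

\maketitle

\section{Introduction}

\noindent To a multiplicative function $f$ we attach
\[
S_f(x)=\sum_{n\le x}f(n),\qquad F(s)=\sum_{n\ge1}\frac{f(n)}{n^s},\qquad -\frac{F'}{F}(s)=\sum_{n\ge2}\frac{\Lambda_f(n)}{n^s}.
\]
On prime powers we write $\Lambda_f=\lambda_f\Lambda$. Thus $\lambda_f(p)=f(p)$, and each choice of the values $\lambda_f(p^k)$ comes from exactly one $f$. Given $\kappa>0$, Granville, Harper and Soundararajan \cite{GHS} study the class $\C(\kappa)$ defined by $|\lambda_f|\le\kappa$. For $r\ge1$ we let $\C_r(\kappa)$ be the class defined by
\[
\sum_{n\le y}|\lambda_f(n)|^r\Lambda(n)\le\kappa^r\psi(y)\quad\text{for all }y\ge2,
\]
where $\psi(y)=\sum_{n\le y}\Lambda(n)$. These classes contain $\C(\kappa)$ and grow as $r$ decreases. In all of them the series above converge absolutely for $\re s>1$. For $\theta>0$ we put
\[
H_\theta(\sigma;f)=\max_{t\in\mathbb R}\frac{|F(1+\sigma+it)|}{|1+\sigma+it|^\theta},
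\qquad
\I_\theta(x;f)=\int_{1/\log x}^1H_\theta(\sigma;f)\,\frac{d\sigma}{\sigma}.
\]

\subsection{Removing the error term}
The main theorem of \cite{GHS}, which extends the work of Hal\'asz \cite{Hal1,Hal2}, states that for $f\in\C(\kappa)$ and large $x$,
\begin{equation}\label{GHS}
S_f(x)\ll_\kappa\frac{x}{\log x}\int_{1/\log x}^1\max_{|t|\le(\log x)^\kappa}\Big|\frac{F(1+\sigma+it)}{1+\sigma+it}\Big|\frac{d\sigma}{\sigma}+\frac{x}{\log x}(\log\log x)^\kappa .
\end{equation}
Our first result deletes the last term and weakens the hypothesis.

\begin{theorem}\label{main}
Let $\kappa>0$, $1<r\le2$ and $\theta=2-2/r$. For all $f\in\C_r(\kappa)$ and $x\ge10$,
\begin{equation}\label{mainineq}
S_f(x)\ll_{\kappa,r}\frac{x}{\log x}\,\I_\theta(x;f),
\end{equation}
and the maximum defining $H_\theta$ may be restricted here to $|t|\le(\log x)^{\kappa/\theta}$. In particular, for all $f\in\C_2(\kappa)$, and so for all $f\in\C(\kappa)$,
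\[
S_f(x)\ll_\kappa\frac{x}{\log x}\int_{1/\log x}^1\max_{|t|\le(\log x)^\kappa}\Big|\frac{F(1+\sigma+it)}{1+\sigma+it}\Big|\frac{d\sigma}{\sigma}.
\]
\end{theorem}

There is also a version that involves only one vertical line.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, define $M\ge0$ by $H_\theta(1/\log x;f)=e^{-M}\zeta(1+1/\log x)^\kappa$. Then
\[
S_f(x)\ll_{\kappa,r}(1+M)e^{-M}x(\log x)^{\kappa-1}.
\]
\end{corollary}

The integral in \eqref{GHS} can be as small as $\log\log x$, as it is when $F=\zeta^{i\kappa}$. So for every $\kappa>1$ the error term in \eqref{GHS} can dominate, and deleting it gains a factor of up to $(\log\log x)^{\kappa-1}$.

For $|f|\le1$, Montgomery \cite{Mon} (see also \cite{MV,GHS2}) gave an inequality of this kind in which $H_1$ is replaced by the larger quantity $(\sum_k\max_{|t-k|\le1/2}|F(s)/s|^2)^{1/2}$. Tenenbaum \cite{Ten} and Mangerel \cite{Man} have estimates that take account of the average size of $|f(p)|$, for functions that are bounded on the primes. A mean square hypothesis was used by Soundararajan \cite{Sou}. It is remarked in \cite{GHS} that such a hypothesis could be allowed, and Kerr, Klurman and Thorner \cite{KKT} have adapted results of \cite{GHS} to one. The new features of Theorem \ref{main} are the absence of an error term and the range $1<r<2$. The theorem and its corollary are proved in Section 2.

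\subsection{The weakest possible moment condition}
One would like \eqref{GHS} to hold under the Chebyshev bound alone, that is, in $\C_1(\kappa)$. This is false, and we can say exactly what is needed. Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and not identically zero, with $\Psi(0)=0$. Let $\C_\Psi$ consist of those $f$ with
\[
\sum_{n\le y}\Psi(|\lambda_f(n)|)\Lambda(n)\le\psi(y)\quad\text{for all }y\ge2 .
\]

\begin{theorem}\label{iff}
Let $0<\theta\le1$. The bound $S_f(x)\ll_{\Psi,\theta}x\,\I_\theta(x;f)/\log x$ holds for all $f\in\C_\Psi$ and $x\ge10$ if and only if
\begin{equation}\label{cond}
\liminf_{a\to\infty}\frac{\Psi(a)}{a^{2/(2-\theta)}}>0 .
\end{equation}
If \eqref{cond} fails, then there is a single $f\in\C_\Psi$ such that, for every $A$,
\[
\limsup_{x\to\infty}\frac{|S_f(x)|\log x}{x\,\big(\I_\theta(x;f)+(\log\log x)^A\big)}=\infty .
\]
\end{theorem}

Thus a bounded mean square is precisely the convex moment condition under which \eqref{GHS} is true, with or without its error term. For $1<r<2$ the exponent $2-2/r$ in Theorem \ref{main} cannot be increased, and for $r=1$ no positive exponent is admissible. The functions $n^{i\tau}$ with $\tau$ large show that no $\theta>1$ is admissible even in $\C(1)$. Theorem \ref{iff} is proved in Section 3.

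\subsection{Every function is close to an extremal one}
Special constructions, in \cite{Mon,MV,GS}, show that the factor $1+M$ in Corollary \ref{cor} cannot be omitted when $\kappa=1$. We show that the whole integral is needed, however $F$ behaves. Write $G$ for the Dirichlet series of $g$.

\begin{theorem}\label{converse}
Let $f\in\C_2(\kappa)$, and let $x$ be large in terms of $\kappa$.

{\rm(i)} For each $0<\epsilon\le1$ there is a multiplicative $g$ with $|\lambda_g-\lambda_f|\le\epsilon$, with
\begin{equation}\label{close}
\Big|\log\frac{G(s)}{F(s)}\Big|\le\epsilon\quad\text{for }1<\re s\le2,\ \ |\im s|\le(\log x)^{\kappa+2},
\end{equation}
and with $|S_g(x)|\gg_\kappa\epsilon^2x\,\I_1(x;f)/\log x$.

{\rm(ii)} There is a $g\in\C(\kappa)$ with $H_1(\sigma;g)\asymp_\kappa H_1(\sigma;f)$ for $1/\log x\le\sigma\le1$, and with $|S_g(x)|\gg_\kappa x\,\I_1(x;f)/\log x$.
\end{theorem}

By (ii), no bound that depends only on the order of magnitude of the function $H_1$ can improve on Theorem \ref{main}, even within $\C(\kappa)$. The proof occupies Section 4.

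\subsection{The sharp Lipschitz estimate}
Our method also gives something new for bounded functions.

\begin{theorem}\label{lip}
Let $f\in\C(\kappa)$ and $x\ge10$. Let $t_1$ be the ordinate of a point where $|F(s)/s|$ is largest on the line $\re s=1+1/\log x$. For $1\le w\le\sqrt x$,
\[
\Big|\frac{S_f(x)}{x^{1+it_1}}-\frac{S_f(x/w)}{(x/w)^{1+it_1}}\Big|\ll_\kappa(\log x)^{\kappa-1}\Big(\frac{\log ew}{\log x}\Big)^{\min(1,\,\kappa(1-2/\pi))}.
\]
If $f\ge0$, then $2/\pi$ may be replaced by $1/\pi$.
\end{theorem}

\begin{corollary}\label{lipcor}
If $f$ is multiplicative with $|f|\le1$, then for $x\ge10$ and $1\le w\le x$,
\[
\frac{|S_f(x)|}{x}-\frac{|S_f(x/w)|}{x/w}\ll\Big(\frac{\log2w}{\log x}\Big)^{1-2/\pi}.
\]
\end{corollary}

The exponent $1-2/\pi$ is due to Granville and Soundararajan \cite{GS}. Their bounds, and that of \cite[Theorem 1.5]{GHS}, lose a factor $\log(\log x/\log ew)$, and have further losses when $w$ is small. (In those papers $t_1$ maximizes $|F(s)|$ over a finite range.) Klurman and Mangerel \cite{KM} recently obtained a saving of exactly $(\log x)^{1-2/\pi}$ in a related problem on logarithmic means of real functions. In Section 5 we prove Theorem \ref{lip} and Corollary \ref{lipcor}. We also show there that the two displayed bounds are attained up to a constant, for every $\kappa$.

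\section{The upper bound in $\C_r(\kappa)$: Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\noindent In this section $f\in\C_r(\kappa)$ with $1<r\le2$, $\theta=2-2/r$ and $1/r+1/r'=1$. Implied constants depend only on $\kappa$ and $r$, and $z=\sigma+it$. The function
\[
m(u)=m_f(u)=e^{-u}S_f(e^u)
\]
vanishes for $u<0$ and has Laplace transform $F(1+z)/(1+z)$. With Section 5 in mind, we allow a factor that damps one frequency. Given $\tau\in\mathbb R$ and $0\le\delta\le1$, put
\begin{equation}\label{phi}
D(z)=\frac{z-i\tau}{z-i\tau+\delta},\qquad \phi(u)=m(u)-\delta\int_0^\infty m(u-v)e^{(i\tau-\delta)v}\,dv .
\end{equation}
Then $|D(z)|\le1$ for $\sigma>0$, and $\phi$ has Laplace transform $\Phi(z)=F(1+z)D(z)/(1+z)$. Let
\[
K(\sigma)=\max_{t\in\mathbb R}\frac{|F(1+z)D(z)|}{|1+z|^\theta},\qquad B(U)=\int_{1/U}^1K(\sigma)\frac{d\sigma}{\sigma}.
\]
When $\delta=0$ we have $\phi=m$ and $K=H_\theta$.

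\begin{proposition}\label{key}
Uniformly in $\tau$ and $\delta$, we have $\phi(U)\ll B(U)/U$ for all $U\ge2$.
\end{proposition}

As in the arguments of Hal\'asz and Montgomery, we use the factorization $\Phi'=\Phi\cdot(\Phi'/\Phi)$ twice. As in \cite[Lemma 2.6]{GHS}, the Brun--Titchmarsh inequality controls the primes beyond $T^2$ on the whole range $|t|\le T$. The error term in \eqref{GHS} is the cost of separating off the Euler factors of the smaller primes. We leave those factors in place. Each time the small primes appear they are multiplied by the quantity that we are estimating, and we shall be able to absorb them.

\subsection{First estimates}
H\"older's inequality gives $\sum_{n\le y}|\Lambda_f(n)|\le\kappa\psi(y)$. By partial summation, for $0<\sigma\le1$,
\begin{equation}\label{triv}
\zeta(1+\sigma)^{-\kappa}\le|F(1+z)|\le\sum_n\frac{|f(n)|}{n^{1+\sigma}}\le\zeta(1+\sigma)^\kappa,\qquad
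\Big|\frac{F'}{F}(1+z)\Big|\le\frac\kappa\sigma+O(1).
\end{equation}
For $u\ge0$ the total variation of $m$ on $(-\infty,u]$ is at most $2\sum_{n\le e^u}|f(n)|/n\ll(1+u)^\kappa$. The integral in \eqref{phi} is Lipschitz on $(-\infty,u]$, with constant at most this variation. Hence, for $0\le\eta\le1$,
\begin{equation}\label{reg}
\phi(u)\ll(1+u)^\kappa,\qquad|\phi(u)-\phi(u-\eta)|\le\sum_{u-\eta<\log\ell\le u}\frac{|f(\ell)|}{\ell}+O\big(\eta(1+u)^\kappa\big).
\end{equation}
Logarithmic differentiation gives
\begin{equation}\label{logder}
-\frac{\Phi'}{\Phi}(z)=\sum_n\frac{\Lambda_f(n)}{n^{1+z}}+\int_0^\infty b(v)e^{-zv}\,dv,\qquad b(v)=e^{-v}-e^{i\tau v}(1-e^{-\delta v}).
\end{equation}
Since $|b|\le2$, we have $\Phi'/\Phi\ll1/\sigma$ for $\sigma\le1$. By the maximum principle $K$ is non-increasing, and $K(1)\gg1$ because $|D(1)|\ge1/2$. Therefore
\begin{equation}\label{double}
1\ll K(\sigma)\le K(\sigma/2)\ll K(\sigma)\qquad(0<\sigma\le1).
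\end{equation}

\subsection{Spreading out the large primes}
Write $\widehat h(t)=\int h(u)e^{-itu}\,du$, and put
\[
\rho(t)=|1+it|^{1-\theta},\qquad\|h\|_{(q)}^2=\sum_{j\in\mathbb Z}\|h\|_{L^q[j,j+1]}^2 .
\]
The following form of Sobolev's inequality is the source of the exponent $\theta$.

\begin{lemma}\label{sob}
For $h\in L^1(\mathbb R)\cap L^2(\mathbb R)$,
\[
\int|\widehat h(t)|^2\frac{dt}{\rho(t)}\ll\|h\|_{(r)}^2\qquad\text{and}\qquad\|h\|_{(r')}^2\ll\int|\widehat h(t)|^2\rho(t)\,dt .
\]
\end{lemma}

\begin{proof}
For $r=2$ this is Plancherel's theorem, so suppose that $0<\theta<1$. Then $1/\rho$ is the Fourier transform of a Bessel kernel, which is $\ll|u|^{-\theta}e^{-c|u|}$ for some $c>0$; see \cite[Chapter V, \S3]{St}. Thus the first integral is
\[
\ll\sum_{j,k}e^{-c|j-k|}\int_j^{j+1}\!\!\int_k^{k+1}\frac{|h(u)h(v)|}{|u-v|^\theta}\,du\,dv\ll\sum_{j,k}e^{-c|j-k|}\|h\|_{L^r[j,j+1]}\|h\|_{L^r[k,k+1]} .
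\]
The second step is the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, \S1]{St}, which applies because $2/r+\theta=2$. The last sum is $\ll\|h\|_{(r)}^2$. Next, if $h_1$ is bounded with compact support, then Parseval's formula, Cauchy--Schwarz and the first inequality give $|\int h\overline{h_1}|^2\ll\|h_1\|_{(r)}^2\int|\widehat h|^2\rho$. The second inequality follows by duality.
\end{proof}

\begin{lemma}\label{spread}
Let $T\ge2$ and $0\le\sigma\le1$. Suppose that $|a(n)|\le|\Lambda_f(n)|n^{-\sigma}$, and put
\[
h(u)=T\sum_{\substack{n>T^2\\u-1/T<\log n\le u}}\frac{a(n)}n .
\]
Then $h(u)\ll T^{1/r}$, and $\|h\|_{L^r[j,j+1]}\ll e^{-\sigma j}$ for $j\ge0$. Moreover, if $\sigma>0$ then
\begin{equation}\label{mv}
\int_{-T}^T\Big|\sum_{n>T^2}\frac{\Lambda_f(n)}{n^{1+\sigma+it}}\Big|^2\frac{dt}{\rho(t)}\ll\frac1\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The sum is empty unless $Y=e^u>T^2$, and then $Y/T\ge\sqrt Y$. By the Brun--Titchmarsh inequality, and since higher prime powers contribute $O(\sqrt Y)$ to $\psi(Y)$, the sum of $\Lambda(n)/n$ over our range is $\ll1/T$. H\"older's inequality now gives
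\[
|h(u)|^r\ll Te^{-r\sigma u}\sum_{u-1/T<\log n\le u}|\lambda_f(n)|^r\frac{\Lambda(n)}n .
\]
The sum remains $O(1)$ when extended to any range $j-1<\log n\le j+1$, and each $n$ is counted for a set of $u$ of measure $1/T$. This proves both bounds for $h$.

Now take $a(n)=\Lambda_f(n)n^{-\sigma}$. Then $\widehat h(t)$ is the series in \eqref{mv} multiplied by $T\int_0^{1/T}e^{-itv}dv$, and this factor has modulus at least $1/2$ for $|t|\le T$. Since $\|h\|_{(r)}^2\ll1/\sigma$, Lemma \ref{sob} gives \eqref{mv}.
\end{proof}

\subsection{Absorbing the small primes}
For $j=0,1$ let
\[
N_j(\sigma)=\Big(\int_{-\infty}^\infty|\Phi^{(j)}(\sigma+it)|^2\rho(t)\,dt\Big)^{1/2}.
\]

\begin{lemma}\label{energy}
For $0<\sigma\le1$ we have $N_1(\sigma)\ll K(\sigma)/\sqrt\sigma$.
\end{lemma}

\begin{proof}
By \eqref{triv} and \eqref{logder}, both integrands are $\ll\sigma^{-2\kappa-2}|1+it|^{-1-\theta}$. So $N_0$ and $N_1$ are finite and continuous, and $N_0(1)\ll1$. Also, with $T=(2/\sigma)^{(2\kappa+2)/\theta}$, the range $|t|>T$ contributes $O(1)$ to $N_1(\sigma)^2$.

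For $|t|\le T$ we write $\Phi'=\Phi\cdot(\Phi'/\Phi)$ and use \eqref{logder}. The terms with $n\le T^2$ sum to $O(\log T)=O(\log(2/\sigma))$. For the remaining terms we note that
\[
|\Phi(z)|^2\rho(t)\ll K(\sigma)^2|1+it|^{2\theta-2}\rho(t)=K(\sigma)^2/\rho(t).
\]
We apply \eqref{mv} to the terms with $n>T^2$, and Plancherel's theorem to the transform of $b$. The outcome is
\begin{equation}\label{N1}
N_1(\sigma)\ll K(\sigma)/\sqrt\sigma+\log(2/\sigma)N_0(\sigma).
\end{equation}

Minkowski's inequality gives $N_0(\alpha)\le N_0(1)+\int_\alpha^1N_1(\beta)\,d\beta$. We insert \eqref{N1}, and use $1\ll K(\beta)\le K(\sigma)$ for $\sigma\le\beta\le1$. For some $C=C(\kappa,r)$ this yields
\[
N_0(\alpha)\le CK(\sigma)+C\int_\alpha^1\log(2/\beta)N_0(\beta)\,d\beta\qquad(\sigma\le\alpha\le1).
\]
Since $\int_0^1\log(2/\beta)\,d\beta$ is finite, Gr\"onwall's inequality gives $N_0(\sigma)\ll K(\sigma)$. Substituting this in \eqref{N1} proves the lemma.
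\end{proof}

\begin{lemma}\label{L1}
For $U\ge2$ we have $\sum_{0\le j\le U}\|\phi\|_{L^{r'}[j,j+1]}\ll B(U)$.
\end{lemma}

\begin{proof}
Let $V\ge1$ be a power of $2$, and put $h(u)=u\phi(u)e^{-u/V}$, so that $\widehat h(t)=-\Phi'(1/V+it)$. By Cauchy--Schwarz and Lemmas \ref{sob} and \ref{energy},
\[
\sum_{V\le j<2V}\|\phi\|_{L^{r'}[j,j+1]}\ll V^{-1/2}\|h\|_{(r')}\ll V^{-1/2}N_1(1/V)\ll K(1/V).
\]
We sum over $V\le U$ and use \eqref{double}. The term $j=0$ is $O(1)$, and $B(U)\gg1$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Proposition \ref{key}]
For all $U\ge0$,
\begin{equation}\label{conv}
U\phi(U)=\sum_{n\le e^U}\frac{\Lambda_f(n)}n\phi(U-\log n)+\int_0^Ub(v)\phi(U-v)\,dv .
\end{equation}
Indeed both sides are right-continuous, and by \eqref{logder} they have the same Laplace transform. Let $U$ be large and $T=U^{(\kappa+1)r'}$, so that $T^2\le e^{U/2}$. The integral in \eqref{conv} is $\ll B(U)$ by Lemma \ref{L1}. The terms with $n\le T^2$ contribute $\ll(\log U)\sup_{[U/2,U]}|\phi|$.

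In the terms with $n>T^2$ we replace $\phi(U-\log n)$ by $T\int_0^{1/T}\phi(U-\log n-\eta)\,d\eta$. By \eqref{reg}, and the pointwise bound of Lemma \ref{spread} with $a=|\Lambda_f|$, the total error is
\[
\ll\sum_{\ell\le e^U}\frac{|f(\ell)|}\ell\sum_{\substack{n>T^2\\U-1/T<\log(\ell n)\le U}}\frac{|\Lambda_f(n)|}n+\frac{U^{\kappa+1}}T\ll\frac{U^\kappa}{T^{1/r'}}+\frac{U^{\kappa+1}}T\ll1 .
\]
After this replacement the terms sum to $\int_0^Uh(U-v)\phi(v)\,dv$, where $h$ is the function of Lemma \ref{spread} with $a=\Lambda_f$ and $\sigma=0$. By H\"older's inequality on unit intervals, and Lemmas \ref{spread} and \ref{L1}, this is $\ll B(U)$. Thus there are constants $C$ and $U_0$ such that
\[
U|\phi(U)|\le CB(U)+C(\log U)\sup_{[U/2,U]}|\phi|\qquad(U\ge U_0).
\]
We enlarge $U_0\ge4$ so that $4C\log v\le v$ for all $v\ge U_0$.

Now take any $U\ge2$, and let $R=\sup_{2\le v\le U}v|\phi(v)|$, which is finite. For $U_0\le v\le U$ the last inequality gives $v|\phi(v)|\le CB(U)+R/2$. For $v\le U_0$ we have $v|\phi(v)|\ll1\ll B(U)$. Hence $R\ll B(U)$.
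\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} with $\delta=0$ and $U=\log x$ is \eqref{mainineq}. If $|t|>(\log x)^{\kappa/\theta}$ then $|F(1+z)|/|1+z|^\theta\ll(\sigma\log x)^{-\kappa}$, so omitting such $t$ changes $\I_\theta$ by $O(1)$. What remains is $\gg1$, as we see from $t=0$ and $1/2\le\sigma\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By monotonicity and \eqref{triv}, $H_\theta(\sigma;f)\ll\min(e^{-M}(\log x)^\kappa,\sigma^{-\kappa})$ for $1/\log x\le\sigma\le1$. We use the first bound for $\sigma\le e^{M/\kappa}/\log x$, and the second otherwise.
\end{proof}

\section{Functions with many equal singularities: Proof of Theorem \ref{iff}}

\noindent Put $r=2/(2-\theta)$, so that $1<r\le2$ and $\theta=2-2/r$. If \eqref{cond} holds then $a^r\ll1+\Psi(a)$. Hence $\C_\Psi\subset\C_r(\kappa)$ for some $\kappa$, and Theorem \ref{main} applies. The other direction rests on the following proposition.

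\begin{proposition}\label{step}
Suppose that \eqref{cond} fails. Let $f_0\in\C_\Psi$, $x_0\ge10$ and $R\ge1$. There are $f\in\C_\Psi$ and $x>2x_0$ such that $\lambda_f(n)=\lambda_{f_0}(n)$ for $n\le x_0$, and
\[
|S_f(x)|\ge R\,\frac x{\log x}\big(\I_\theta(x;f)+(\log\log x)^R\big).
\]
\end{proposition}

We shall give $F$ about $N$ singularities of the same strength, all at height about $N$. Their contributions to $S_f(x)$ can add up, while the maximum over $t$ sees only one of them.

\begin{proof}
Choose a large $a$ from a sequence along which $\Psi(a)/a^r\to0$, and put
\[
N=\lceil\max(a,2\Psi(a))\rceil,\qquad\gamma=a/(3N)\le1/3 .
\]
Since $r>1$, we have $a^r/N\to\infty$ along this sequence. Write $e(u)=e^{2\pi iu}$, and let $\mathcal F_N(u)=\sum_{|j|<N}(1-|j|/N)e(ju)\ge0$ be Fej\'er's kernel. Define
\[
P(u)=\gamma\,e(3Nu)\big(2\mathcal F_{2N}(u)-\mathcal F_N(u)\big)=\sum_{N<j<5N}c_je(ju).
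\]
Then $c_j=\gamma$ for $2N\le j\le4N$, and $0\le c_j<\gamma$ otherwise. Also $|P|\le3N\gamma=a$ and $\int_0^1|P|\le3\gamma$. By convexity,
\[
\int_0^1\Psi(|P(u)|)\,du\le\frac{\Psi(a)}a\cdot3\gamma=\frac{\Psi(a)}N\le\frac12 .
\]

Let $y>x_0$ be large in terms of everything chosen so far. We keep the given values for $n\le x_0$, and put $\lambda_f(n)=0$ for $x_0<n\le y$ and $\lambda_f(n)=P(\log n)$ for $n>y$. By the prime number theorem, as $Y\to\infty$,
\[
\sum_{n\le Y}\Psi(|P(\log n)|)\Lambda(n)=\int_0^{\log Y}\Psi(|P(u)|)e^u\,du+o(Y)\le\Big(\frac e{2(e-1)}+o(1)\Big)Y .
\]
Since $e/(2(e-1))<0.8$, we have $f\in\C_\Psi$ once $y$ is large.

Next we locate the singularities of $F$. We have
\[
F(s)=E(s)\exp\Big(\sum_jc_jZ(s-2\pi ij)\Big),
\]
where
\[
E(s)=\exp\Big(\sum_{2\le n\le x_0}\frac{\Lambda_{f_0}(n)}{n^s\log n}\Big),\qquad Z(s)=\sum_{n>y}\frac{\Lambda(n)}{n^s\log n}.
\]
The function $Z$ differs from $\log\zeta$ by a Dirichlet polynomial. So $Z$ extends continuously to the line $\re s=1$ away from $s=1$, and $((s-1)e^{Z(s)})^\gamma$ tends to some $W>0$ as $s\to1$. For fixed $t\ne0$ the Dirichlet series for $\log\zeta(1+it)$ converges, by the prime number theorem, and so $Z(1+it)\to0$ as $y\to\infty$. Hence for $2N\le j\le4N$, as $z\to0$ with $\re z>0$,
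\begin{equation}\label{sing}
z^\gamma F(1+2\pi ij+z)\to A_j=WE(1+2\pi ij)(1+\epsilon_j),
\end{equation}
where $\max_j|\epsilon_j|\to0$ as $y\to\infty$. Outside any fixed neighbourhoods of these points, $\sigma^\gamma|F(s)|/|s|^\theta\to0$ uniformly on $\re s=1+\sigma$ as $\sigma\to0$. This is because the other exponents $c_j$ are smaller than $\gamma$, and $\zeta(s)\ll\log|t|$ for large $|t|$. With $E_0=\sup_t|E(1+it)|$ we deduce that $\limsup_{\sigma\to0}\sigma^\gamma H_\theta(\sigma;f)\le2E_0WN^{-\theta}$. Therefore, for all large $x$,
\begin{equation}\label{upper}
\I_\theta(x;f)+(\log\log x)^R\le\frac{3E_0W}{\gamma N^\theta}(\log x)^\gamma .
\end{equation}

For the lower bound put $Q=\limsup_{u\to\infty}u^{1-\gamma}|m(u)|$ and $d_j=\max(0,1-|j-3N|/N)$. We claim that $Q\ge\gamma W/30$, and may assume that $Q$ is finite. As $\sigma\to0$,
\[
\Big|\sum_jd_j\frac{F(1+\sigma+2\pi ij)}{1+\sigma+2\pi ij}\Big|\le\int_0^\infty|m(u)|\mathcal F_N(u)e^{-\sigma u}\,du\le(Q+o(1))\frac{\Gamma(\gamma)}{\sigma^\gamma},
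\]
since $\mathcal F_N$ is periodic with mean $1$. By \eqref{sing}, and as $\Gamma(\gamma)\le1/\gamma$,
\begin{equation}\label{Q}
Q\ge\gamma\,\Big|\sum_j\frac{d_jA_j}{1+2\pi ij}\Big| .
\end{equation}
The Dirichlet series of $E$ has first coefficient $1$, converges absolutely on $\re s=1$, and does not depend on $N$. The sums $\sum_jd_jn^{-2\pi ij}/(1+2\pi ij)$ are uniformly bounded. For fixed $n\ge2$ they tend to $0$ as $N\to\infty$, by partial summation, because $\log n$ is not an integer. For $n=1$ the imaginary part has modulus at least $N/(8\pi N+1)\ge1/27$. Taking first $a$ and then $y$ large, we obtain the claim from \eqref{Q}.

Thus $|S_f(x)|(\log x)/x\ge\gamma W(\log x)^\gamma/40$ for arbitrarily large $x$. The ratio of this lower bound to the right side of \eqref{upper} is
\[
\frac{\gamma^2N^\theta}{120E_0}=\frac1{1080E_0}\Big(\frac{a^r}N\Big)^{2/r},
\]
which exceeds $R$ if $a$ is large enough.
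\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Suppose that \eqref{cond} fails. Start from $\lambda_{f_0}=0$ and $x_0=10$. For $i=1,2,\ldots$ apply Proposition \ref{step} to $f_{i-1}$ and $x_{i-1}$ with $R=i$, obtaining $f_i$ and $x_i$. Define $f\in\C_\Psi$ by $\lambda_f(n)=\lambda_{f_i}(n)$ for $n\le x_i$. Then $S_f(x_i)=S_{f_i}(x_i)$. Convexity gives $a\ll1+\Psi(a)$, so every $g\in\C_\Psi$ satisfies
\[
\sum_{n>x}\frac{|\Lambda_g(n)|}{n^{1+1/\log x}\log n}\ll_\Psi1 .
\]
Applying this to $f$ and $f_i$ gives $\I_\theta(x_i;f)\ll_\Psi\I_\theta(x_i;f_i)$. The quotient in the theorem is therefore $\gg_\Psi i$ at $x=x_i$, once $i\ge A$.
\end{proof}

\section{Random perturbations: Proof of Theorem \ref{converse}}

\noindent In this section $r=2$, $\theta=1$ and $\delta=0$, and implied constants depend only on $\kappa$. Put $U=\log x$ and $H(\sigma)=H_1(\sigma;f)$, and for $k\ge1$ let
\[
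V_k=U/2^k,\qquad I_k=(V_k,2V_k],\qquad\sigma_k=4^k/U .
\]

\begin{proposition}\label{pert}
There is an integer $k_0=k_0(\kappa)\ge2$ with the following property. Let $f\in\C_2(\kappa)$, let $x$ be large, and let $0<\epsilon\le1$. Let $\K$ be a non-empty set of integers $k\ge k_0$ with $4^k\le U$, and put $\Sigma=\sum_{k\in\K}H(\sigma_k)$. Then there is a multiplicative $g$ satisfying \eqref{close}, with $|\lambda_g-\lambda_f|\le\epsilon$ and
\[
|S_g(x)|\gg\epsilon^2\frac x{\log x}\,\Sigma .
\]
Moreover $\lambda_g$ differs from $\lambda_f$ only at primes $p$ with $\log p\in I_k$ for some $k\in\K\cup\{1\}$.
\end{proposition}

On $I_k$ we add noise whose frequencies lie within about $\sigma_k$ of a point where $|F(s)/s|$ is large. This window is $2^k$ times wider than $1/V_k$. As a result the effect of the noise on $\log F$ decays geometrically in $k$, while its effect on the partial sums does not. We then use the primes above $\sqrt x$ to align the partial sums, a device that goes back to the examples in \cite{Mon,MV}.

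\subsection{A continuous model}
For $k\in\K$ choose $t_k$ with $|\Phi(\sigma_k+it_k)|=H(\sigma_k)$. Cut $I_k$ into pieces at the points of a Poisson process of rate $\sigma_k$. On each piece put $\xi_k(u)=\omega e^{it_ku}$, where $\omega$ is uniformly distributed on the unit circle, independently for all pieces and all $k$. Put $\xi_k=0$ off $I_k$. Two points of $I_k$ at distance $v$ lie in the same piece with probability $e^{-\sigma_kv}$. With $*$ denoting convolution on $\mathbb R$, let
\[
\Xi=\sum_{k\in\K}\frac{\xi_k}{V_k},\qquad X=\int_0^{U/2}|\Xi*m(u)|\,du,\qquad Y=\sup_t|\widehat\Xi(t)| .
\]

\begin{lemma}\label{random}
If $k_0$ is large enough, then $\E X\ge\Sigma/2$ and $\E Y\ll1$.
\end{lemma}

\begin{proof}
The intervals $I_k$ with $k\in\K$ are disjoint subsets of $(0,U/2]$, so $X\ge\sum_k|\int(\Xi*m)\overline{\xi_k}|$. Now
\[
\E\int(\Xi*m)\overline{\xi_k}=\int_0^{V_k}m(v)\Big(1-\frac v{V_k}\Big)e^{-(\sigma_k+it_k)v}\,dv .
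\]
This differs from $\Phi(\sigma_k+it_k)$ by at most
\[
\frac1{V_k}\int_0^\infty v|m(v)|e^{-\sigma_kv}\,dv\ll\frac{N_1(\sigma_k/2)}{V_k\sqrt{\sigma_k}}\ll2^{-k}H(\sigma_k),
\]
by Cauchy--Schwarz, Plancherel's theorem, Lemma \ref{energy} and \eqref{double}. The bound for $\E X$ follows.

Since $\xi_k*\xi_k$ is supported on an interval of length $2V_k$, we have
\[
\sup_t|\widehat{\xi_k}(t)|^4\le2V_k\int|\xi_k*\xi_k|^2=2V_k\iiint\xi_k(u_1)\xi_k(u_2)\overline{\xi_k(u_3)\xi_k(u_4)}\,du_1du_2du_3,
\]
where $u_4=u_1+u_2-u_3$. Given the pieces, the integrand has mean zero unless $u_1$ shares its piece with $u_3$ or $u_4$. So its mean has modulus at most $e^{-\sigma_k|u_1-u_3|}+e^{-\sigma_k|u_2-u_3|}$. It follows that $\E\sup_t|\widehat{\xi_k}(t)|^4\le8V_k^3/\sigma_k=2^{3-k}V_k^4$. Hence $\E Y\ll\sum_k2^{-k/4}\ll1$.
\end{proof}

By the lemma, some outcome has $X\gg\Sigma(1+Y)$. Fix one, and put $\xi=\Xi/(1+Y)$. Let $\chi$ be supported on $I_1=(U/2,U]$, with modulus $1/U$ there, and with argument chosen so that $\chi(u)\,(\xi*m)(U-u)\ge0$. Then
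\begin{equation}\label{model}
\chi*\xi*m(U)\gg\Sigma/U .
\end{equation}
Both $\xi$ and $\chi$ are supported in $[\sqrt U,U]$ and have modulus at most $2/u$. Their Laplace transforms have modulus at most $1$ on the imaginary axis, and hence on $\re z\ge0$.

\subsection{Returning to the primes}

\begin{proof}[Proof of Proposition \ref{pert}]
Let $T=U^{\kappa+4}$, and divide each $I_k$ with $k\in\K\cup\{1\}$ into intervals $J$ of length between $1/(2T)$ and $1/T$. The prime number theorem with its classical error term gives $\sum_{\log p\in J}1/p\sim\int_Jdu/u$, uniformly in $J$. Define $a_p$ and $b_p$ to be constant for $\log p\in J$, with
\[
\sum_{\log p\in J}\frac{a_p}p=\int_J\xi,\qquad\sum_{\log p\in J}\frac{b_p}p=\int_J\chi,
\]
and to be zero at all other primes. Then $|a_p|,|b_p|\le3$, and the two sequences have disjoint supports. For any function $P$ of total variation $\operatorname{Var}P$ on $[0,U]$, comparison on each $J$ gives
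\begin{equation}\label{transfer}
\sum_p\frac{a_p}pP(\log p)=\int\xi P+O\Big(\frac{\operatorname{Var}P}T\Big),
\end{equation}
and likewise for $b_p$ and $\chi$.

With $P(u)=e^{-(s-1)u}$, this shows that $|\sum a_pp^{-s}|\le2$ and $|\sum b_pp^{-s}|\le2$ in the region of \eqref{close}. Next, $m$ has variation $O(U^\kappa)$ on $(-\infty,U]$. Two applications of \eqref{transfer} therefore give
\[
\frac1x\sum_{p,q}a_pb_qS_f\Big(\frac x{pq}\Big)=\sum_{p,q}\frac{a_pb_q}{pq}\,m(U-\log pq)=\chi*\xi*m(U)+O\Big(\frac{\log U}{U^4}\Big).
\]
By \eqref{model}, and since $\Sigma\gg1$, this has modulus $\gg\Sigma/U$.

Finally define $g$ by
\[
G(s)=F(s)\exp\Big(z_1\sum_p\frac{a_p}{p^s}+z_2\sum_p\frac{b_p}{p^s}\Big).
\]
Thus $\lambda_g(p)=\lambda_f(p)+z_1a_p+z_2b_p$, and $\lambda_g=\lambda_f$ on higher prime powers. If $|z_1|=|z_2|=\epsilon/4$, then $|\lambda_g-\lambda_f|\le\epsilon$ and \eqref{close} holds. Now $S_g(x)$ is a polynomial in $z_1$ and $z_2$, in which the coefficient of $z_1z_2$ is $\sum_{p,q}a_pb_qS_f(x/pq)$. By Cauchy's inequality for the coefficients of a polynomial, $|S_g(x)|\gg\epsilon^2x\Sigma/U$ for some such $z_1,z_2$.
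\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $\ell$ be the integer with $2^\ell\le U<2^{\ell+1}$, and put $h_k=H(2^k/U)$ for $0\le k\le\ell$. Thus $H(\sigma_k)=h_{2k}$. By \eqref{double},
\begin{equation}\label{sumh}
\sum_{k_0\le k\le\ell/2}h_{2k}\asymp\I_1(x;f).
\end{equation}
So (i) follows from Proposition \ref{pert} on taking $\K$ as large as possible.

For (ii) we first replace $f$ by a non-negative function. Put $\beta_k=0$ for $k\le k_0$, and
\[
\beta_k=\min\Big(\kappa,\frac{\log(h_{k-1}/h_k)}{\log2}\Big)\qquad(k_0<k\le\ell).
\]
Define $f_0\in\C(\kappa)$ by $\lambda_{f_0}(n)=\beta_k$ if $\log n\in I_k$ with $1\le k\le\ell$, and $\lambda_{f_0}(n)=0$ otherwise. By monotonicity and \eqref{triv}, $0\le\log(h_{k-1}/h_k)\le\kappa\log2+O(2^k/U)$, and $h_\ell\asymp1$. By Mertens' theorem, $\sum_{\log n\in I_k}\Lambda(n)/(n\log n)=\log2+O(2^k/U)$. Hence, for $0\le j\le\ell$,
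\[
\log F_0(1+2^j/U)=\sum_{j<k\le\ell}\beta_k\log2+O(1)=\log h_j+O(1).
\]
As $f_0\ge0$, this gives $H_1(\sigma;f_0)\asymp H(\sigma)$ for $1/U\le\sigma\le1$.

Let $\K$ consist of those $k\in[k_0,\ell/2]$ with $\beta_k\le\kappa/2$; it contains $k_0$. Each omitted $k$ has $h_{2k}\le h_k\ll h_{k-1}-h_k$. So the omitted terms of \eqref{sumh} total $\ll h_0\ll h_{2k_0}$, and $\sum_{k\in\K}h_{2k}\gg\I_1(x;f)$. Apply Proposition \ref{pert} to $f_0$ with this set $\K$ and $\epsilon=\min(1,\kappa/2)$. The resulting $g$ lies in $\C(\kappa)$ and satisfies the required lower bound. For $1/U\le\sigma\le1$, the maxima defining $H_1(\sigma;g)$ and $H_1(\sigma;f_0)$ are attained with $t\ll U^\kappa$, by \eqref{triv} and \eqref{double}. Hence \eqref{close} gives $H_1(\sigma;g)\asymp H_1(\sigma;f_0)\asymp H(\sigma)$.
\end{proof}

\section{Variation of mean values: Proofs of Theorem \ref{lip} and Corollary \ref{lipcor}}

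\noindent Here $f\in\C(\kappa)$, and we use Section 2 with $r=2$ and $\theta=1$. Put $c=2/\pi$. We need a version of the prime sum estimate behind \cite[Lemma 2.3]{GS}.

\begin{lemma}\label{cos}
Let $0<\sigma\le1$, $\Delta\ge0$ and $\eta=\min(1,\sigma+\Delta)$. Then
\[
\sum_{n\ge2}\frac{\Lambda(n)}{n^{1+\sigma}\log n}\Big|\cos\Big(\frac\Delta2\log n\Big)\Big|=c\log\frac1\sigma+(1-c)\log\frac1\eta+O(\log\log(\Delta+16)).
\]
\end{lemma}

\begin{proof}
We have $|\cos(y/2)|=c+\sum_{j\ge1}\alpha_j\cos(jy)$, where $\alpha_j\ll j^{-2}$ and $\sum\alpha_j=1-c$. So the sum equals $c\log\zeta(1+\sigma)+\sum_j\alpha_j\log|\zeta(1+\sigma+ij\Delta)|$. The classical bounds for $\zeta$ and $1/\zeta$ give
\begin{equation}\label{zeta}
\log|\zeta(1+\sigma+iy)|=-\log\min(1,\sigma+|y|)+O(\log\log(|y|+16)).
\end{equation}
Since $\eta\le\min(1,\sigma+j\Delta)\le j\eta$, the lemma follows.
\end{proof}

\subsection{The upper bounds}

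\begin{proof}[Proof of Theorem \ref{lip}]
Put $U=\log x$ and $L=\log w\le U/2$; we may assume that $U\ge8$. In \eqref{phi} take $\tau=t_1$ and $\delta=1/(1+L)$. Then
\[
m(u)-e^{it_1L}m(u-L)=\phi(u)-e^{it_1L}\phi(u-L)+\delta\int_0^Le^{it_1v}\phi(u-v)\,dv,
\]
as we see on taking Laplace transforms. Proposition \ref{key} therefore gives
\begin{equation}\label{diff}
m(u)-e^{it_1L}m(u-L)\ll B(U)/U\qquad(3U/4\le u\le U).
\end{equation}
At $u=U$ the left side has the same modulus as the difference in the theorem.

To bound $K(\sigma)$ for $1/U\le\sigma\le1$, let $s=1+\sigma+it$ and $s_1=1+\sigma+it_1$. Put $\Delta=|t-t_1|$ and $\eta=\min(1,\sigma+\Delta)$. By the monotonicity of $H_1$, the choice of $t_1$, and the bound for $F'/F$ in \eqref{triv},
\[
|F(s)/s|\le H_1(1/U;f)\ll(\sigma U)^\kappa|F(s_1)/s_1| .
\]
Also $|n^{-it}+n^{-it_1}|=2|\cos(\frac\Delta2\log n)|$, so $\log|F(s)F(s_1)|$ is at most $2\kappa$ times the sum in Lemma \ref{cos}. The error term of that lemma is outweighed by $|ss_1|\gg1+\Delta$. Hence
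\[
\Big|\frac{F(s)}s\Big|\ll(\sigma U)^{\kappa/2}\Big|\frac{F(s)F(s_1)}{ss_1}\Big|^{1/2}\ll U^\kappa(\sigma U)^{-\kappa(c-1/2)}(\eta U)^{-\kappa(1-c)}.
\]
Let $\nu=\min(1,\kappa(1-c))$. We have $|D(\sigma+it)|\le\min(1,\eta/\delta)\le(\eta/\delta)^\nu$ and $\eta U\ge1$, so that
\[
K(\sigma)\ll U^\kappa(\delta U)^{-\nu}(\sigma U)^{-\kappa(c-1/2)}.
\]
Since $2/\pi>1/2$, integrating over $\sigma$ costs no logarithm, and $B(U)\ll U^\kappa(\delta U)^{-\nu}$. Together with \eqref{diff}, this proves the first assertion.

If $f\ge0$ then $t_1=0$ and $\re(f(p)p^{-it})\le\frac\kappa2(\cos(t\log p)+|\cos(t\log p)|)$. Higher prime powers contribute $O(1)$ to $\log F$. So Lemma \ref{cos} and \eqref{zeta} give
\[
|F(s)/s|\ll U^\kappa(\sigma U)^{-\kappa/\pi}(\eta U)^{-\kappa(1-1/\pi)},
\]
and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lipcor}]
We may assume that $x$ is large and $w\le\sqrt x$. Let $g\in\C(1)$ be completely multiplicative with $g(p)=f(p)$, and write $f(n)=\sum_{d\mid n}h(d)g(n/d)$. Then $h$ is multiplicative, with $h(p)=0$ and $|h(p^k)|\le2$, so $\sum_d|h(d)|d^{-3/4}\ll1$. Since $|m_g|\le1$,
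\[
m_f(u)=\sum_{d\le x^{1/4}}\frac{h(d)}d\,m_g(u-\log d)+O(x^{-1/16}).
\]
Let $t_1$ be the ordinate attached to $g$ and $x$, and apply \eqref{diff} to $g$ at the points $u=U-\log d$. We obtain $m_f(U)-e^{it_1L}m_f(U-L)\ll((1+L)/U)^{1-c}$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Examples attaining the bounds}
If $\kappa(1-c)\ge1$, take $F=\zeta^\kappa$. By the Selberg--Delange expansion, the difference in Theorem \ref{lip} is then $\asymp(\log x)^{\kappa-2}\log w$ for large $x$ and $2\le w\le\sqrt x$.

If $\kappa(1-c)<1$ we use a rescaling of \cite[Section 9, Example 2]{GHS}; no asymptotic formula will be needed. Fix $L\ge1$, put $\tau=\pi/L$, and let $\lambda_f(n)=\kappa\operatorname{sgn}\cos(\tau\log n)$. By Lemma \ref{cos},
\[
|F(1+\sigma+i\tau)|\asymp_\kappa L^{\kappa(1-c)}\sigma^{-\kappa c}\qquad(0<\sigma\le1/L).
\]
Suppose that $\big||m(u)|-|m(u-v)|\big|\le Qu^{\kappa c-1}$ for all large $u$ and all $0\le v\le L$. The function $m$ is real, and its jumps near $u$ are $O(e^{-u/2})$. So if $m(u)$ and $m(u-L)$ have opposite signs, then $m$ is exponentially small at some point of $[u-L,u]$. In that case $|m(u)|\le(Q+o(1))u^{\kappa c-1}$ and $|m(u-L)|\le(2Q+o(1))u^{\kappa c-1}$. Thus, whatever the signs,
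\[
|m(u)-m(u-L)|\le(3Q+o(1))u^{\kappa c-1}.
\]
Taking the Laplace transform at $\sigma+i\tau$, we find that as $\sigma\to0$,
\[
(1+e^{-\sigma L})\Big|\frac{F(1+\sigma+i\tau)}{1+\sigma+i\tau}\Big|\le(3Q+o(1))\frac{\Gamma(\kappa c)}{\sigma^{\kappa c}} .
\]
Hence $Q\gg_\kappa L^{\kappa(1-c)}$. There are therefore arbitrarily large $x$, and $1\le w\le e^L$, for which
\[
\Big|\frac{|S_f(x)|}x-\frac{|S_f(x/w)|}{x/w}\Big|\gg_\kappa(\log x)^{\kappa-1}\Big(\frac L{\log x}\Big)^{\kappa(1-2/\pi)}.
\]
This matches Theorem \ref{lip} for any choice of $t_1$, and with $\kappa=1$ it matches Corollary \ref{lipcor}.

\begin{thebibliography}{99}

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163; arXiv:1706.03749.

\bibitem{GHS2} A. Granville, A. J. Harper and K. Soundararajan, \emph{A more intuitive proof of a sharp version of Hal\'asz's theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4099--4104.

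\bibitem{GS} A. Granville and K. Soundararajan, \emph{Decay of mean values of multiplicative functions}, Canad. J. Math. \textbf{55} (2003), 1191--1230.

\bibitem{Hal1} G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem{Hal2} G. Hal\'asz, \emph{On the distribution of additive and the mean values of multiplicative arithmetic functions}, Studia Sci. Math. Hungar. \textbf{6} (1971), 211--233.

\bibitem{KKT} B. Kerr, O. Klurman and J. Thorner, \emph{Zeros of $L$-functions and large partial sums of Dirichlet coefficients}, arXiv:2408.03938.

\bibitem{KM} O. Klurman and A. P. Mangerel, \emph{A Hal\'asz-type asymptotic formula for logarithmic means and its consequences}, arXiv:2604.06848.

\bibitem{Man} A. P. Mangerel, \emph{Divisor-bounded multiplicative functions in short intervals}, Res. Math. Sci. \textbf{10} (2023); arXiv:2108.11401.

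\bibitem{Mon} H. L. Montgomery, \emph{A note on mean values of multiplicative functions}, Institut Mittag-Leffler Report No. 17, 1978.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Mean values of multiplicative functions}, Period. Math. Hungar. \textbf{43} (2001), 199--214.

\bibitem{Sou} K. Soundararajan, \emph{Weak subconvexity for central values of $L$-functions}, Ann. of Math. \textbf{172} (2010), 1469--1498.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Ten} G. Tenenbaum, \emph{Moyennes effectives de fonctions multiplicatives complexes}, Ramanujan J. \textbf{44} (2017), 641--701; corrigendum, \textbf{51} (2020), 243--244.

\end{thebibliography}
\end{document}
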